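\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
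\newcommand{\im}{\mathsf{Im}\,}
\newcommand{\Ker}{\mathsf{Ker}\,}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Realizing vector bundles without Frobenius pullback]
{Realizing vector bundles by modules of constant Jordan type without Frobenius pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an elementary abelian $p$-group $E$ of rank $r$, the functors $\cF_i$ of Benson and Pevtsova turn $kE$-modules of constant Jordan type into vector bundles on $\bP^{r-1}$. When $p$ is odd, their realization theorem produces the Frobenius pullback of a given bundle.

We show that the bundle itself is realized, by each of $\cF_1,\dots,\cF_{p-1}$, as soon as its rank $s$ exceeds a bound depending only on $r$. If $s\ge p^{r-1}-1$, it is $\cF_2(M)$ for a module of stable constant Jordan type $[2]^s[1]^{2r-2}$, and for $p\ge5$ the number $2r-2$ is optimal. The hypothesis on the rank cannot be removed in general: for $p=3$ we give a bundle of rank two on $\bP^2$ which is not $\cF_1(M)$ for any module of constant Jordan type. We also determine all the bundles of the form $\cF_p(M)$.
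\end{abstract}
\maketitle

\section{Introduction}

Carlson, Friedlander and Pevtsova \cite{CFP} initiated the study of modules of constant Jordan type, and Friedlander and Pevtsova \cite{FP} showed that such modules give rise to vector bundles. This paper concerns the question of which bundles arise from an elementary abelian $p$-group.

Throughout, $k$ is an algebraically closed field of characteristic $p$, the group $E$ is elementary abelian of order $p^r$ with $r\ge2$, and modules are finitely generated. To a $kE$-module $M$ of constant Jordan type, Benson and Pevtsova \cite{BP} attach vector bundles $\cF_i(M)$ on $\bP^{r-1}$, for $1\le i\le p$, which record the Jordan blocks of length $i$. Given a bundle $\cF$ of rank $s$, they construct a module of stable constant Jordan type $[1]^s$ for which $\cF_1(M)$ is $\cF$ if $p=2$, and is the Frobenius pullback $F^*(\cF)$ if $p$ is odd. They also prove congruences on Chern numbers which show that the pullback cannot be omitted for this Jordan type. Our main theorem removes the pullback for all bundles of large rank, by allowing blocks of other lengths.

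\begin{theorem}\label{th:main}
Let $p$ be odd, and let $\cF$ be a vector bundle of rank $s$ on $\bP^{r-1}$.
\begin{itemize}
\item[(i)] If $s\ge p^{r-1}-1$, then $\cF\cong\cF_2(M)$ for some $kE$-module $M$ of stable constant Jordan type $[2]^s[1]^{2r-2}$.
\item[(ii)] If $s\ge\min\{p^{r-1}-1,\ (r-1)(2r-1)^{r-1}\}$ and $1\le i\le p-1$, then $\cF\cong\cF_i(M)$ for some $kE$-module $M$ of constant Jordan type.
\item[(iii)] For any $s$, any $m\in\Z$ and $1\le i\le p-1$, we have $F^*(\cF)(m)\cong\cF_i(M)$ for some $kE$-module $M$ of constant Jordan type.
\end{itemize}
\end{theorem}

In particular, every vector bundle is of the form $\cF_1(M)$ after adding a trivial bundle whose rank depends only on $r$. For $i=1$ and $m=0$ our module in (iii) has stable type $[1]^s$, and we recover the theorem of Benson and Pevtsova for $p$ odd. For $r=2$, where all bundles split, explicit realizations were already known; see \cite[\S6]{FP} and the computations of Baland and Chan \cite{BC}. The book \cite{Benson} gives a general account of the subject and many examples.

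The remaining functor $\cF_p$ behaves differently, and its image can be described completely.

\begin{theorem}\label{th:Fp}
Let $p$ be any prime. A vector bundle $\cF$ on $\bP^{r-1}$ is isomorphic to $\cF_p(M)$ for a module $M$ of constant Jordan type if and only if $\cF^\vee$ and $\cF(p-1)$ are globally generated.
\end{theorem}

One might hope that Theorem~\ref{th:main}\,(i) and (ii) hold with no condition on the rank. The next theorem shows that they do not, and that the Jordan type in (i) is optimal for $p\ge5$.

\begin{theorem}\label{th:limits}\
\begin{itemize}
\item[(i)] Let $p\ge5$. If $M$ has stable constant Jordan type $[2]^s[1]^t$ and $\cF_2(M)\cong\cO(1)\oplus\cO^{s-1}$, then $t\ge2r-2$ and $s\ge p-1$.
\item[(ii)] Let $p=3$ and $r=3$. The rank two bundle $\cF$ defined by
\[ 0\to\cO\xrightarrow{(Y_1,\,Y_2^2,\,Y_3^3)}\cO(1)\oplus\cO(2)\oplus\cO(3)\to\cF\to0 \]
is not isomorphic to $\cF_1(M)$ for any module $M$ of constant Jordan type.
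\end{itemize}
\end{theorem}

Thus for $p\ge5$ and $r=2$ the bound $p^{r-1}-1$ in Theorem~\ref{th:main}\,(i) is also sharp. We do not know the best bounds on $s$ for $r\ge3$. In particular, for $p\ge5$ and $r\ge3$ we have not decided whether Theorem~\ref{th:main}\,(ii) needs a hypothesis on the rank.

In Section~\ref{se:families} we use an equivalence of Orlov \cite{Orlov} to replace modules by families of modules over $\bP^{r-1}$. In Section~\ref{se:poly} we build families from matrices of constant rank whose entries have small degree over the ring of $p$th powers, and deduce Theorem~\ref{th:Fp}. Section~\ref{se:main} shows that every bundle of large rank is the image of such a matrix, which gives Theorem~\ref{th:main}. Section~\ref{se:Atiyah} contains the proof of Theorem~\ref{th:limits}.

\section{Families of modules}\label{se:families}

Choose generators $g_1,\dots,g_r$ of $E$ and put $X_j=g_j-1$, so that
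\[ kE=k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p). \]
We write $n=r-1$ and $\bP=\bP^n=\Proj k[Y_1,\dots,Y_r]$. The Frobenius map $F\colon\bP\to\bP$ is the finite flat $k$-morphism given by $Y_j\mapsto Y_j^p$. Points are closed unless we say otherwise.

By a \emph{$\theta$-sheaf} we mean a quasi-coherent sheaf $\cN$ on $\bP$ with a map $\theta\colon\cN\to\cN(1)$ such that $\theta^p=0$. Twists of $\theta$ are again written $\theta$, and $\Ker\theta^j$ and $\im\theta^j$ are regarded as subsheaves of $\cN$. As in \cite{BP}, we set
\[ \cF_i(\cN)=\frac{\Ker\theta\cap\im\theta^{i-1}}{\Ker\theta\cap\im\theta^i}\qquad(1\le i\le p). \]
If $\cN$ is a vector bundle, then $\theta$ induces a nilpotent operator on each fiber, well defined up to a scalar. We say that $\cN$ has \emph{constant Jordan type} $[p]^{a_p}\dots[1]^{a_1}$ if this operator has $a_i$ blocks of length $i$ at every point. The \emph{stable} type is obtained by omitting $[p]^{a_p}$. Constant Jordan type is equivalent to all powers of $\theta$ having constant rank. In that case $\cF_i(\cN)$ is a vector bundle of rank $a_i$, and its formation commutes with passage to fibers.

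A \emph{family} is a vector bundle $\cG$ on $\bP$ with an $\cO$-linear action of $kE$. It determines a $\theta$-sheaf
\[ \wt\cG=F^*(\cG),\qquad \theta=\sum_{j=1}^r Y_j\,F^*(X_j). \]
For a $kE$-module $M$, the constant family $M\otimes_k\cO$ gives the trivial bundle $\wt M$ with the operator $\sum Y_jX_j$ of \cite{FP}. By definition, $M$ has constant Jordan type if $\wt M$ does, and $\cF_i(M)=\cF_i(\wt M)$. The Heller shift $\Omega M$ then also has constant Jordan type, and by \cite[Theorem 3.2]{BP} we have
\begin{equation}\label{eq:Omega}
\cF_i(\Omega M)\cong\cF_{p-i}(M)(-i)\qquad(1\le i\le p-1).
\end{equation}

Call a $\theta$-sheaf \emph{exact} if $\Ker\theta^m=\im\theta^{p-m}$ for $1\le m\le p$.

\begin{lemma}\label{le:complexes}
For $1\le i\le p-1$, the functor $\cF_i$ extends to bounded complexes of $\theta$-sheaves. The extension inverts every chain map whose cone is quasi-isomorphic to a bounded complex of exact $\theta$-sheaves.
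\end{lemma}

\begin{proof}
For a bounded complex $C$ and $1\le m\le p$, let $T_m(C)$ be the total complex of
\[ \cdots\xrightarrow{\theta^m}C(m-p)\xrightarrow{\theta^{p-m}}C\xrightarrow{\theta^m}C(m)\xrightarrow{\theta^{p-m}}C(p)\xrightarrow{\theta^m}\cdots, \]
with $C$ in column zero. The functor $T_m$ preserves cones. Since $C$ is bounded, $T_m(C)$ is acyclic if $C$ is acyclic, and also if the terms of $C$ are exact. So $H^0T_m$ inverts the maps in the statement.

There is a natural chain map $T_{m+1}(C)(-1)\to T_m(C)$, given by $\theta$ on the even columns and by the identity on the odd ones. Let $\cI_m(C)$ be the image of the resulting composite $H^0T_m(C)(1-m)\to H^0T_1(C)$. Then $\cI_{m+1}(C)\subseteq\cI_m(C)$, and we define $\cF_i(C)=\cI_i(C)/\cI_{i+1}(C)$. For a single sheaf in degree zero we have $\cI_m=(\Ker\theta\cap\im\theta^{m-1})/\im\theta^{p-1}$, so this agrees with the earlier definition.
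\end{proof}

For a quasi-projective scheme $Z$, let $D_{\mathrm{sg}}(Z)$ be the Verdier quotient of the bounded derived category of coherent sheaves by the bounded complexes of vector bundles. We take $Z$ to be the hypersurface
\[ \textstyle\sum_j Y_jX_j^p=0\quad\text{in}\quad\bP\times\Spec k[X_1,\dots,X_r]. \]
It contains $\bP\times\Spec kE$, so every family is a coherent sheaf on $Z$. Orlov's theorem \cite[Theorem 2.1]{Orlov}, applied to the regular sequence $X_1^p,\dots,X_r^p$, states that $M\mapsto M\otimes_k\cO$ induces an equivalence
\begin{equation}\label{eq:Orlov}
D_{\mathrm{sg}}(\Spec kE)\xrightarrow{\ \sim\ }D_{\mathrm{sg}}(Z).
\end{equation}
Its application to elementary abelian groups is discussed in \cite[Chapter 11]{Benson}. We shall also use the fact that every object of $D_{\mathrm{sg}}(\Spec kE)$ is isomorphic to a module \cite[Theorem 2.1]{Rickard}.

\begin{theorem}\label{th:families}
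Let $\cG$ be a family such that $\wt\cG$ has constant Jordan type. Then there is a $kE$-module $M$ of the same stable constant Jordan type with $\cF_i(M)\cong\cF_i(\wt\cG)$ for $1\le i\le p-1$.
\end{theorem}

\begin{proof}
A coherent sheaf $\cC$ on $Z$ may be viewed as a quasi-coherent sheaf on $\bP$ with commuting endomorphisms $X_j$ satisfying $\sum Y_jX_j^p=0$. On $\wt\cC=F^*(\cC)$ the operator $\theta=\sum Y_jF^*(X_j)$ satisfies $\theta^p=F^*(\sum Y_jX_j^p)=0$. So $\cC\mapsto\wt\cC$ is an exact functor to $\theta$-sheaves, extending the construction for families.

On the chart $Y_r=1$ we have $\wt{\cO_Z}=\cO[X_1,\dots,X_{r-1},\theta]/(\theta^p)$, and similarly on the other charts. Thus $\wt{\cO_Z}$ is exact. Over an affine open subset of $\bP$, any vector bundle $\cC$ on $Z$ is a summand of a free sheaf, so $\wt\cC$ is exact as well. By Lemma~\ref{le:complexes}, for every bounded complex $K$ of vector bundles on $\bP$ and every $i<p$, the functor $C\mapsto\cF_i(\wt C\otimes K)$ factors through $D_{\mathrm{sg}}(Z)$.

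By \eqref{eq:Orlov} there is a module $M$ with $M\otimes_k\cO\cong\cG$ in $D_{\mathrm{sg}}(Z)$. Taking $K=\cO$ gives $\cF_i(M)\cong\cF_i(\wt\cG)$. Next let $K$ be a finite locally free resolution of the skyscraper sheaf at a point $y$. Then $\wt\cG\otimes K$ is quasi-isomorphic to the fiber of $\wt\cG$ at $y$, so the length of $\cF_i(\wt\cG\otimes K)$ is the number of blocks of length $i$ on that fiber. The same holds for $\wt M$. Hence $\wt M$ and $\wt\cG$ have the same stable Jordan type at every point.
\end{proof}

\begin{eg}\label{eg:trivial}
Let $E$ act trivially on a bundle $\cF$ of rank $s$. Then $\theta=0$, and Theorem~\ref{th:families} gives a module of stable constant Jordan type $[1]^s$ with $\cF_1(M)\cong F^*(\cF)$.
\end{eg}

\section{Polynomial maps}\label{se:poly}

Let $\cU$ and $\cW$ be vector bundles on $\bP$, and let $1\le d\le p-1$. We call a map $f\colon F^*(\cU)(-d)\to F^*(\cW)$ \emph{polynomial of degree $d$} if, in multi-index notation,
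\[ f=\sum_{|\gamma|=d}Y^\gamma F^*(f_\gamma)\qquad\text{for some maps }f_\gamma\colon\cU\to\cW. \]

\begin{prop}\label{p:poly}
Suppose that $f$ is polynomial of degree $d$ and has constant rank. Then there is a family $\cG$ such that $\wt\cG$ has constant Jordan type, $\theta^{d+1}=0$, and $\cF_{d+1}(\wt\cG)\cong\im f$. If $\cU$ and $\cW$ are trivial, the family is constant. If $d=1$, its underlying bundle is $\cU\oplus\cW$.
\end{prop}

\begin{proof}
Let $A_e$ be the space of forms of degree $e$ in $X_1,\dots,X_r$. As $d<p$, we may define $g\colon A_d\otimes\cU\to\cW$ by $g(X^\gamma\otimes u)=\frac{\gamma!}{d!}f_\gamma(u)$. Put $\cG=\cG'\oplus\cG''$, where
\[ \cG'=\bigoplus_{e=0}^{d-1}A_e\otimes\cU,\qquad \cG''=\bigoplus_{e=1}^{d}A_{d-e}^*\otimes\cW. \]
Let $\cG_e$ be the sum of the terms with index $e$, so that $\cG_0=\cU$ and $\cG_d=\cW$. On $\cG''$ let $X_j$ act by the transpose of multiplication, and by zero on $\cG_d$. On $\cG'$ let it act by multiplication, except that on $A_{d-1}\otimes\cU$ multiplication is followed by $g$. These operators commute and raise the index by one. Any product of $d+1$ of them is zero, so $\cG$ is a family.

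By the multinomial theorem, $\theta^d\colon\wt\cG_0(-d)\to\wt\cG_d$ equals $f$. Consider the other components $\theta^j\colon\wt\cG_e(-j)\to\wt\cG_{e+j}$ on a fiber. They are governed by multiplication by a power of a nonzero linear form in the $X_j$, which is injective. If $e+j<d$, the component is the direct sum of an injective map on the part from $\cG'$ and, when $e>0$, a surjective map on the part from $\cG''$. If $e+j=d$ and $e>0$, it is surjective. So all powers of $\theta$ have constant rank. Since $\theta^{d+1}=0$, we get $\cF_{d+1}(\wt\cG)=\im\theta^d=\im f$.
\end{proof}

Suppose that $\cE^\vee$ and $\cE(d)$ are globally generated. Then $\cE$ is a quotient of some $\cO(-d)^a$ and a subbundle of some $\cO^b$. So it is the image of a matrix of forms of degree $d$ and of constant rank. For $d=1$ this is the familiar description of spaces of matrices of constant rank; see for example \cite{IL}.

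\begin{proof}[Proof of Theorem~\ref{th:Fp}]
If $M$ has constant Jordan type, then $\cF_p(M)=\im\theta^{p-1}$ is a subbundle of $\wt M$ and a quotient of $\wt M(1-p)$. So the conditions are necessary. Conversely, they make $\cF$ the image of a matrix of forms of degree $p-1$ and of constant rank. Proposition~\ref{p:poly} turns this matrix into a constant family, that is, a module.
\end{proof}

\begin{cor}\label{co:twists}
Let $\cF$ be a vector bundle, $m\in\Z$ and $1\le i\le p-1$. Then $F^*(\cF)(m)\cong\cF_i(M)$ for some module $M$ of constant Jordan type.
\end{cor}

\begin{proof}
Since $F^*(\cF(1))=F^*(\cF)(p)$, we may assume that $1-p\le m\le0$. Suppose first that $m\ge1-i$. For $i=1$ use Example~\ref{eg:trivial}. For $i>1$, the bundle $\cO(m)$ is the image of a matrix of forms of degree $i-1$ and of constant rank. Tensoring with $F^*(\cF)$ gives a polynomial map with image $F^*(\cF)(m)$, and we apply Proposition~\ref{p:poly} and Theorem~\ref{th:families}. If $m\le-i$, then $1-(p-i)\le m+i\le0$. By the first case $F^*(\cF)(m+i)$ is realized by $\cF_{p-i}$, and we apply \eqref{eq:Omega}.
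\end{proof}

\section{The construction}\label{se:main}

To express $\cF$ as the image of a polynomial map, we choose a general surjection $F^*(\cU)(-d)\to\cF$. The condition on the embedding $\cF\to F^*(\cW)$ is then linear, and we show that it has enough solutions provided that the kernel of the surjection is nondegenerate on each fiber of $F$. This is in the spirit of the use of free maps by Nash and Gromov \cite{Gromov}.

Let $\Lambda=k[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)$, with maximal ideal $\fm$. Fix $1\le d\le p-1$, and let $\fm_{\le d}\subseteq\fm$ be the span of the monomials of degrees $1,\dots,d$. Call a tuple $(q_1,\dots,q_\ell)$ of elements of $\Lambda^n$ \emph{good} if
\[ \fm_{\le d}\,q_1+\dots+\fm_{\le d}\,q_\ell=\fm\Lambda^n, \]
and \emph{bad} otherwise. Goodness is an open condition, and is preserved by automorphisms of the module $\Lambda^n$. Let $b(d)$ be the least length of a good tuple.

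\begin{lemma}\label{le:bound}
We have $b(d)\le p^n-1$. If $d\ge(p-1)/2$, then also $b(d)\le n(2n+1)^n$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the standard basis of $\Lambda^n$, and $e_1,\dots,e_n$ that of $\Z^n$. For the first bound we may assume that $d=1$. Let $B=\{0,\dots,p-1\}^n\setminus\{0\}$, and for $\beta\in B$ put
\[ q_\beta=\sum_{l:\,\beta_l>0}c_{\beta,l}\,z^{\beta-e_l}v_l. \]
We claim that these $p^n-1$ elements form a good tuple for general scalars $c_{\beta,l}$.

Grade $\Lambda^n$ by $\Z^n$, giving both $z_l$ and $v_l$ degree $e_l$. In degree $\gamma$, the space $\fm\Lambda^n$ has a basis consisting of the $z^{\gamma-e_l}v_l$ with $l$ in $I=\{l:\gamma-e_l\in B\}$. Express the elements $z_jq_{\gamma-e_j}$, $j\in I$, in this basis. The resulting square matrix has $(j,l)$ entry $c_{\gamma-e_j,l}$, except that the $(j,j)$ entry is zero when $\gamma_j=1$. Its nonzero entries are distinct indeterminates. If $|I|\ge2$, a permutation without fixed points shows that the determinant is a nonzero polynomial. If $I=\{j\}$, then $\gamma_j\ge2$, for otherwise any $l$ in the support of $\gamma-e_j$ would be a second element of $I$. So again the determinant is nonzero. Only finitely many degrees occur, and the claim follows.

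For the second bound, let $m=\lceil d/n\rceil$ and $c=\lceil p/m\rceil$. Every monomial of $\Lambda$ is the product of some $z^{m\beta}$ with $\beta\in\{0,\dots,c-1\}^n$ and a monomial of degree at most $n(m-1)<d$. Hence the $nc^n$ elements $z^{m\beta}v_l$ form a good tuple. It remains to see that $c\le2n+1$. This is clear if $p\le2n+1$, and otherwise $p/m\le2np/(p-1)\le2n+1$.
\end{proof}

The next estimate is of the kind used for generators of algebras in \cite{FRW}.

\begin{lemma}\label{le:codim}
For $\ell\ge b(d)$, the bad tuples have codimension at least $\ell-b(d)+1$ in the affine space $(\Lambda^n)^\ell$.
\end{lemma}

\begin{proof}
Let $V$ be an irreducible component of the set of bad tuples. That set is stable under the connected group $GL_\ell(k)$. Hence so is $V$, and in particular $V$ is stable under permuting the entries. In the function field $k(V)$, let $\delta_j$ be the transcendence degree of the coordinates of $q_j$ over those of $q_1,\dots,q_{j-1}$. Then $\delta_{j+1}$ is at most the transcendence degree of $q_{j+1}$ over $q_2,\dots,q_j$, which equals $\delta_j$ by symmetry.

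The first $b(d)$ entries of a bad tuple form a bad tuple, so they lie in a proper closed subset of $(\Lambda^n)^{b(d)}$. Thus $\delta_j<\dim_k\Lambda^n$ for some $j\le b(d)$, and therefore for all $j\ge b(d)$. Since $\dim V=\sum\delta_j$, the lemma follows.
\end{proof}

Now let $\ell=s+n$. If $u\colon\Lambda^\ell\to\Lambda^s$ is surjective, its kernel $K$ is a free summand of rank $n$. The coordinate functions on $\Lambda^\ell$ restrict to generators $q_1,\dots,q_\ell$ of $K^\vee=\Hom_\Lambda(K,\Lambda)\cong\Lambda^n$. We call $u$ \emph{good} if it is surjective and this tuple is good.

\begin{lemma}\label{le:matrices}
If $s\ge b(d)$, the maps which are not good form a closed subset of codimension at least $n+1$ in $\Hom_\Lambda(\Lambda^\ell,\Lambda^s)$.
\end{lemma}

\begin{proof}
Surjectivity is tested modulo $\fm$, so it fails on a closed subset of codimension $\ell-s+1=n+1$. Regard $GL_\ell(\Lambda)$ as an algebraic group over $k$, and send an element $g$ to the first $s$ rows of $g$, and to the last $n$ columns of $g^{-1}$. These are orbit maps, onto the open sets of surjective $s\times\ell$ matrices and of split injective $\ell\times n$ matrices respectively. In particular they are open, with fibers of constant dimension. The columns of the second matrix form a basis of the kernel of the first, and its rows are the $q_j$. So the surjections which are not good have the same preimage in $GL_\ell(\Lambda)$ as the bad tuples. Now apply Lemma~\ref{le:codim}.
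\end{proof}

\begin{prop}\label{p:image}
Every vector bundle $\cF$ of rank $s\ge b(d)$ on $\bP$ is isomorphic to the image of a map $F^*(\cU)(-d)\to F^*(\cW)$ which is polynomial of degree $d$ and has constant rank, with $\cU$ and $\cW$ of rank $s+n$.
\end{prop}

\begin{proof}
\emph{Step 1: the surjection.} Let $y$ be a point, say in the chart $Y_r\ne0$, with affine coordinates $y_1,\dots,y_n$. The functions $z_j=Y_j/Y_r-y_j$ identify the scheme $F^{-1}(F(y))$ with $\Spec\Lambda$. We trivialize $\cO(1)$ by $Y_r$.

Choose $N$ such that $\cF(d+pN-n(p-1))$ is globally generated, and set
\[ \ell=s+n,\qquad\cU=\cO(-N)^\ell,\qquad H=\Hom(F^*(\cU),\cF(d)). \]
The forms of degree $n(p-1)$ map onto $\Lambda$. So, after trivializing $\cF$ near $y$, restriction to $F^{-1}(F(y))$ is a surjective linear map $H\to\Hom_\Lambda(\Lambda^\ell,\Lambda^s)$. It is given by Taylor coefficients at $y$, and hence depends regularly on $y$.

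Cover $\bP$ by finitely many open sets $O$, each lying in a standard chart and trivializing $\cF$. By Lemma~\ref{le:matrices}, the pairs $(y,u)$ such that $u$ is not good at $y$ form a closed subset of $O\times H$ of dimension at most $n+\dim H-(n+1)$. The projections of these subsets cannot cover $H$. So there is a map $u\in H$ which is good at every point. It is surjective, and its kernel $\cK$ is a bundle of rank $n$. Dualizing and twisting, we obtain
\begin{equation}\label{eq:dual}
0\to\cF^\vee\to F^*(\cU^\vee)(d)\to\cK^\vee(d)\to0.
\end{equation}

\emph{Step 2: relations of degree $d$.} Let $S_d$ be the space of forms of degree $d$ in $Y_1,\dots,Y_r$. The composite $F^*(\cU^\vee\otimes S_d)\to F^*(\cU^\vee)(d)\to\cK^\vee(d)$ is adjoint to a map of vector bundles
\[ \mu\colon\cU^\vee\otimes S_d\to F_*(\cK^\vee(d)). \]
Fix $y$, and let $q_1,\dots,q_\ell\in K^\vee$ be the good tuple determined by $u$ at $y$. Since $d<p$, restriction identifies $S_d$ with $k\oplus\fm_{\le d}$. The fiber of $\mu$ at $F(y)$ is then
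\[ (k\oplus\fm_{\le d})^\ell\to K^\vee,\qquad(w_j)\mapsto\textstyle\sum_jw_jq_j. \]
This is surjective, because the $q_j$ span $K^\vee/\fm K^\vee$ and form a good tuple. Hence $\cR=\Ker\mu$ is a vector bundle whose fiber at $F(y)$ is the kernel of the displayed map.

By \eqref{eq:dual}, the map $F^*(\cR)\to F^*(\cU^\vee)(d)$ lands in $\cF^\vee$. We claim that $F^*(\cR)\to\cF^\vee$ is surjective. On fibers at $y$ it sends $(w_j)$ to its constant term in $k^\ell$. The fiber of $\cF^\vee$ consists of those $(c_j)\in k^\ell$ for which $\sum c_jq_j\in\fm K^\vee$. Given such a vector, goodness provides $w_j\in\fm_{\le d}$ with $\sum c_jq_j=\sum w_jq_j$. Then $(c_j-w_j)$ lies in the fiber of $\cR$ and maps to $(c_j)$. This proves the claim.

\emph{Step 3: the embedding.} Choose $N'$ such that $\cR(N')$ is globally generated. The pullbacks of its sections generate $\cF^\vee(pN')$. At a given point, $\ell$ such sections fail to generate this rank $s$ bundle in codimension $n+1$, so $\ell$ general ones generate it everywhere. Putting $\cW=\cO(N')^\ell$, we obtain a map $\cW^\vee\to\cR\subseteq\cU^\vee\otimes S_d$ for which the induced map $F^*(\cW^\vee)\to F^*(\cU^\vee)(d)$ has as its image the subbundle $\cF^\vee$. The dual of this map is polynomial of degree $d$, has constant rank $s$, and has image isomorphic to $\cF$.
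\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) By Lemma~\ref{le:bound}, Proposition~\ref{p:image} applies with $d=1$. Proposition~\ref{p:poly} then gives a family $\cG$ of rank $2(s+n)$ with $\theta^2=0$ and $\cF_2(\wt\cG)\cong\cF$. Its constant Jordan type is therefore $[2]^s[1]^{2n}$. Since $2<p$, Theorem~\ref{th:families} supplies the module.

(ii) If $i\ge(p+1)/2$, put $d=i-1$. Then $s\ge b(d)$ by Lemma~\ref{le:bound}, and we apply Propositions~\ref{p:image} and~\ref{p:poly} and Theorem~\ref{th:families}. If $i\le(p-1)/2$, the case just treated gives a module $M$ with $\cF_{p-i}(M)\cong\cF(i)$. Then $\cF_i(\Omega M)\cong\cF$ by \eqref{eq:Omega}.

(iii) This is Corollary~\ref{co:twists}.
\end{proof}

\section{Atiyah classes}\label{se:Atiyah}

Let $\cT$ be the tangent bundle of $\bP$. If $\nabla_a$ are connections on a bundle $\cE$ over the members of an affine open cover, the \v Cech cocycle $\nabla_b-\nabla_a$ represents the Atiyah class $\at(\cE)\in\Ext^1(\cE,\cE\otimes\cT^\vee)$ \cite{Atiyah}. We multiply classes using the \v Cech cup product, composition of maps and the exterior product of forms, in the order written and with no further signs.

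Put $h=\at(\cO(1))$. Up to sign this is the class of the Euler sequence. It spans $H^1(\cT^\vee)$, and $h^n\ne0$. We have $\at(\cE(m))=\at(\cE)+mh$. The traces $\tr\at(\cE)^j$ are additive in short exact sequences, as one sees by choosing local connections which preserve the subbundle. Naturality of the Atiyah class takes the form
\begin{equation}\label{eq:natural}
\at(\cE')\,\varepsilon=(-1)^j\,\varepsilon\,\at(\cE)\qquad\text{for }\varepsilon\in\Ext^j(\cE,\cE').
\end{equation}

\begin{lemma}\label{le:second}
Let $\cH$ be a bundle on $\bP$ with a connection $\nabla$, and let $\cE\subseteq\cH$ be a subbundle. Suppose that $\cL=\cO(m)$ is a direct summand of $\cE$, where $p\nmid m$. Then the map $\sigma\colon\cL\otimes\cT\to\cH/\cE$ induced by $\nabla$ has generic rank $n$.
\end{lemma}

\begin{proof}
Extend the projection $\cE\to\cL$ locally to maps $\rho_a\colon\cH\to\cL$. The $\rho_a\nabla$ are local connections on $\cL$, with differences $(\rho_b-\rho_a)\sigma$. So $mh$ lies in the image on $H^1$ of the transposed map $(\cH/\cE)^\vee\otimes\cL\to\cT^\vee$. If this map had generic rank less than $n$, its $n$th exterior power would vanish, giving $(mh)^n=0$.
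\end{proof}

Local sections of $\wt M(l)$ are homogeneous rational functions of degree $l$ with values in $M$. So the partial derivatives $\partial_j=\partial/\partial Y_j$ give $k$-linear maps $\wt M(l)\to\wt M(l-1)$, and
\begin{equation}\label{eq:commute}
[\partial_j,\theta]=X_j,\qquad[\partial_j,X_{j'}]=0,\qquad\textstyle\sum_jY_j\partial_j=l.
\end{equation}
Set $\cH_m=\Ker\theta^m/\im\theta^{p-m}$. Since $[\partial_j,\theta^m]=mX_j\theta^{m-1}$, each $\partial_j$ induces maps $\cH_m(l)\to\cH_{m+1}(l-1)$. We identify $\cT^\vee$ with the kernel of $(Y_j)\colon\cO(-1)^r\to\cO$. The $\partial_j$ are then the components of an operator $\partial\colon\cH_m\to\cH_{m+1}\otimes\cT^\vee$.

\begin{proof}[Proof of Theorem~\ref{th:limits}\,(i)]
Since $p\ge5$ and all blocks have length $1$, $2$ or $p$, the natural map $\cH_2\to\cH_3$ is an isomorphism on fibers, and hence an isomorphism. So $\partial$ gives a connection $\nabla$ on the bundle $\cH=\cH_2$, which has rank $2s+t$. The operators $\theta$ and $X_j$ act on $\cH$, and the components $\nabla_j$ satisfy \eqref{eq:commute}. On $\cH$ we have $\theta^2=0$. Taking commutators with the $\nabla_j$ twice gives $X_jX_{j'}=0$. The image of $\theta$ in $\cH$ is the subbundle
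\[ \cE=\frac{\Ker\theta\cap\im\theta}{\Ker\theta\cap\im\theta^{p-2}}=\cF_2(M). \]

Let $H$ be the fiber of $\cH$ at the generic point. We have $\nabla_j\theta x\equiv X_jx$ modulo $\theta H$, and $\cO(1)$ is a summand of $\cE$. So Lemma~\ref{le:second} shows that $\sum_jX_jH$ has dimension at least $s+n$. The same argument applies to $\cH^\vee$ with the dual connection and the transposed operators. There the image of $\theta$ is $\cE^\vee(-1)$, which has the summand $\cO(-2)$. It follows that $\bigcap_j\Ker X_j$ has codimension at least $s+n$ in $H$. Since $\sum_jX_jH\subseteq\bigcap_j\Ker X_j$, we obtain $2s+t\ge2(s+n)$. Thus $t\ge2r-2$.

Suppose now that $s\le p-2$. Restricting $M$ to $\langle g_1,g_2\rangle$ restricts $\cF_2(M)$ to a line \cite{BC}, so we may assume that $r=2$. Work on the chart $Y_2=1$. For $x$ in the kernel $H_0$ of $\theta$ on $H$, we have
\begin{equation}\label{eq:chain}
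0=\nabla_1^{j+1}\theta x=\theta\nabla_1^{j+1}x+(j+1)X_1\nabla_1^jx.
\end{equation}
Define subspaces $H_{j+1}=H_j+\nabla_1H_j$. As $H_0$ has codimension $s$, the subspace $H_s$ is stable under $\nabla_1$. Since $s+1<p$, equation \eqref{eq:chain} gives $X_1H_s\subseteq\theta H_s$. So $\theta H_s$ is also stable under $\nabla_1$.

Let $\cH'\subseteq\cH$ be the subbundle with generic fiber $H_s$, and put $\cE'=\theta(\cH'(-1))$. Since $\cH'$ contains the kernel of $\theta$, we have $\cE/\cE'\cong(\cH/\cH')(-1)$; in particular $\cE'$ is a subbundle. Both $\cE'$ and $\cH/\cH'$ inherit connections, so their degrees are divisible by $p$. Therefore
\[ 1=\deg\cE\equiv-\rk(\cH/\cH')\pmod p. \]
This is impossible, because $0\le\rk(\cH/\cH')\le s\le p-2$.
\end{proof}

For the second part of the theorem we need a formula for the Atiyah class in a situation where there is no connection.

\begin{lemma}\label{le:at}
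Let
\[ 0\to\cA\to\cH\xrightarrow{\pi}\cE\to0,\qquad0\to\cE\to\cH'\to\cC\to0 \]
be exact sequences of vector bundles, with classes $e$ and $e'$. Let $D\colon\cH\to\cH'\otimes\cT^\vee$ be a $k$-linear map such that $D(gx)=gDx+\pi(x)\otimes dg$ for local functions $g$, and such that $D(\cA)\subseteq\cE\otimes\cT^\vee$. Then $D$ induces $\cO$-linear maps $D'\colon\cA\to\cE\otimes\cT^\vee$ and $D''\colon\cE\to\cC\otimes\cT^\vee$, and $\at(\cE)=D'e-e'D''$.
\end{lemma}

\begin{proof}
Linearity is immediate from the Leibniz rule. Choose local sections $\tau_a\colon\cE\to\cH$ and local retractions $\rho_a\colon\cH'\to\cE$. We represent an extension by the differences of local sections, so $e$ is represented by $\tau_b-\tau_a$ and $e'$ by $-(\rho_b-\rho_a)$. The $\rho_aD\tau_a$ are local connections on $\cE$, and their differences are $D'(\tau_b-\tau_a)+(\rho_b-\rho_a)D''$.
\end{proof}

\begin{prop}\label{p:three}
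Let $p=3$, let $M$ have constant Jordan type, and write $\cF_i=\cF_i(M)$. There are maps $\phi\colon\cF_2\to\cF_1\otimes\cT^\vee$ and $\psi\colon\cF_1\to\cF_2(1)\otimes\cT^\vee$, and classes $e\in\Ext^1(\cF_1,\cF_2)$ and $e'\in\Ext^1(\cF_2(1),\cF_1)$, such that
\[ \at(\cF_1)=\phi e+e'\psi,\qquad\at(\cF_2(2))=\psi e'+e\phi, \]
and $\psi(\xi)\phi(\xi)=0$ for every local section $\xi$ of $\cT$.
\end{prop}

\begin{proof}
Let $e$ and $e'$ be the classes of the exact sequences
\[ 0\to\cF_2\to\cH_1\to\cF_1\to0,\qquad0\to\cF_1\to\cH_2\xrightarrow{\theta}\cF_2(1)\to0. \]
Put $D_j=\theta\partial_j-X_j$. In characteristic three, \eqref{eq:commute} gives $\theta D_j=\partial_j\theta^2$ and $D_j\theta=\theta^2\partial_j$, and it gives $\sum Y_jD_j=0$ on $\wt M(1)$. So the $D_j$ are the components of an operator $D\colon\cH_2(1)\to\cH_1(2)\otimes\cT^\vee$, with $D(gx)=gDx+\theta x\otimes dg$.

If $\theta^2x=0$, then $\partial_j\theta x\equiv-D_jx$ modulo $\im\theta$, and $D_jx\in\Ker\theta$. If $\theta x=0$, then $\theta\partial_jx=-X_jx$, and so $D_jx=X_jx$ lies in $\Ker\theta\cap\im\theta$. Hence Lemma~\ref{le:at} applies to $\partial\colon\cH_1\to\cH_2\otimes\cT^\vee$ with $\cE=\cF_1$, and to $D$ with $\cE=\cF_2(2)$. The induced pairs of maps are $(\phi,-\psi)$ and $(\psi,-\phi)$ respectively, where $\phi$ and $\psi$ have components
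\[ \phi_j(\theta x)=-D_jx\quad(x\in\Ker\theta^2),\qquad\psi_j(x)=X_jx\quad(x\in\Ker\theta). \]
This gives the two formulas.

For $\xi\in k^r$ write $\partial_\xi=\sum\xi_j\partial_j$, and similarly for the other operators. If $\theta^2x=0$, then
\[ 0=\partial_\xi^2\theta^2x=\theta^2\partial_\xi^2x+4X_\xi\theta\partial_\xi x+2X_\xi^2x=\theta^2\partial_\xi^2x+X_\xi D_\xi x. \]
Thus $\psi_\xi\phi_\xi=0$. This is a polynomial identity in $\xi$, so it holds for local sections of $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limits}\,(ii)]
Suppose that $\cF=\cF_1(M)$. We use the notation of Proposition~\ref{p:three}, and put $A=\at(\cF)$. The resolution of $\cF$ gives
\[ \tr A=(1+2+3)h=0,\qquad\tr A^2=(1+4+9)h^2\ne0. \]
If $\psi=0$, then by \eqref{eq:natural}
\[ A^2=\phi\,\at(\cF_2(2))\,e=-\phi e\,\at(\cF(2))=-A(A+2h). \]
Similarly, if $\phi=0$, then $A^2=e'\at(\cF_2(2))\psi=-(A+h)A$. In either case taking traces gives $2\tr A^2=0$, which is false. So $\phi$ and $\psi$ are both nonzero.

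Since $\cF$ has rank two, $\cF^\vee\otimes\det\cF\cong\cF$. The transpose of $\psi$ therefore gives a map
\[ \psi'\colon\cF_2(1)^\vee\otimes\det\cF\to\cF\otimes\cT^\vee. \]
At the generic point, nonzero elements $P\in\im\phi$ and $Q\in\im\psi'$ are linear maps between two planes. The identity $\psi(\xi)\phi(\xi)=0$ says that $P\xi\wedge Q\xi=0$ for all $\xi$. If one of $P$, $Q$ is invertible, the other is therefore a scalar multiple of it. If both have rank one, they have the same image. So either all these maps are proportional, or all have the same line as image. A saturated rank one subsheaf of a vector bundle on $\bP^2$ is a line bundle. Hence $\phi$ and $\psi'$ both factor through a subsheaf $\cS\subseteq\cF\otimes\cT^\vee$ isomorphic to $\cO(c)$ or to $\cT^\vee(c)$, for some $c$. In both cases
\begin{equation}\label{eq:one}
H^1(\cS(-m))\ne0\quad\text{for at most one integer }m.
\end{equation}

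Let $I$ be the image of $\Ext^1(\cF,\cS)$ in $\Ext^1(\cF,\cF\otimes\cT^\vee)$. It contains $\phi e$. Under the identification $\cF^\vee\otimes\det\cF\cong\cF$, the transpose of a local endomorphism $B$ of $\cF$ becomes $\tr B-B$. The transpose of $e'\psi$ factors through $\psi'$. So, writing $\tr(e'\psi)=\lambda h$ with $\lambda\in k$, we have $\lambda h-e'\psi\in I$. Hence
\[ A-\lambda h=\phi e-(\lambda h-e'\psi)\in I. \]

For $m=1,2,3$ let $\sigma_m\colon\cO(m)\to\cF$ be the map given by the resolution. By \eqref{eq:natural} we have $(A-\lambda h)\sigma_m=(m-\lambda)h\sigma_m$, so this class lies in the image of
\[ H^1(\cS(-m))\to H^1(\cF(-m)\otimes\cT^\vee). \]
By the Euler sequence, $h\sigma_m$ vanishes only if $\sigma_m\in\sum_jY_jH^0(\cF(-m-1))$. But line bundles on $\bP^2$ have no first cohomology, so the resolution of $\cF$ gives a minimal presentation of $\bigoplus_lH^0(\cF(l))$, with generators $\sigma_1,\sigma_2,\sigma_3$. Thus $h\sigma_m\ne0$. At least two of the elements $1,2,3$ of $k$ differ from $\lambda$, and this contradicts \eqref{eq:one}.
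\end{proof}

\begin{remark}
For the bundle $\cF$ of Theorem~\ref{th:limits}\,(ii), equation \eqref{eq:Omega} shows that $\cF(1)$ is not $\cF_2(M)$ for any module of constant Jordan type. On the other hand, Theorem~\ref{th:main}\,(i) and \eqref{eq:Omega} give a module of stable constant Jordan type $[2]^4[1]^8$ with $\cF_1(M)\cong\cF\oplus\cO^6$. So for $p=r=3$ the class of bundles realized by $\cF_1$ is not closed under direct summands.
\end{remark}

\end{document}
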